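\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}

\begin{document}

\begin{center}
{\large\bf Line bundles, minimal exotic spectra and bounds on the\\ unification scale in ${\cal F}$-$SU(5)$ GUT}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}

\noindent
Leontaris and Tracas showed that five postulated vector-like pairs can raise the unification scale $M_U$ of F-theory $SU(5)$ above $10^{17}$ GeV. We study, at one loop, when the geometry supplies such matter. If the GUT surface is rigid, exotics with generic couplings cannot raise $M_U$ parametrically, whatever the number and hierarchy of the singlet vevs. If it is not rigid, nef bundles restricted from the surface give pairs obeying $2n_Q-n_u-n_e\le 2$, with equality under a simple positivity condition. A positive value raises the scale. We construct three-family spectral covers whose $10$ curve carries the spectrum of Leontaris and Tracas, a two-pair spectrum, or a single pair of quark doublets. Each can give $M_U=2\times10^{17}$ GeV. We also obtain sharp bounds on $M_U$ for arbitrary exotic masses, and show that two pairs are necessary and sufficient to keep the ordering of the couplings required by the untwisted flux.

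\section{Introduction}

In F-theory, an $SU(5)$ symmetry on a seven brane can be broken to the Standard Model by an internal hypercharge flux~\cite{DW1,BHV,DW2}. The flux splits the three gauge couplings, but one linear relation among their inverses survives~\cite{Blum} and defines the unification scale $M_U$. With the MSSM spectrum alone this scale is $M_G\simeq2\times10^{16}$ GeV. A larger value would allow heavier color triplets and so suppress dimension five proton decay.

Incomplete multiplets at intermediate masses have long been known to move the unification scale~\cite{MR,BJLL}. Leontaris and Tracas~\cite{LT} applied this idea to F-$SU(5)$. They postulated vector-like pairs with one common mass. With two pairs of quark doublets and three pairs of up-type singlets they reached $4\times10^{17}$ GeV at one loop. They left open which line bundles have such zero modes.

The exotics that have since been derived from fluxes behave differently. Those required by a $U(1)$ symmetry~\cite{MSS,DP,DMSS,Palti} leave $M_U$ unchanged when one singlet makes them massive~\cite{MSS,DMS}. Bulk exotics of a larger group lower it~\cite{CKL}. Vector-like pairs on matter curves have been counted by cohomological methods~\cite{DHOR,Watari,BMW}, but we know of no construction in which they are shown to raise $M_U$.

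The aim of this letter is to give such constructions, to find the smallest ones, and to identify the geometries that admit none. In section 2 we compute the exotic spectrum of the $10$ curve and build three-family models. In section 3 we derive the conditions on $M_U$ for arbitrary masses, treating first a rigid GUT surface and then the general case. Section 4 contains our conclusions.

\section{${\cal F}$-$SU(5)$}

The GUT brane wraps a del Pezzo surface $S$ in the base $B_3$. We write $c_1=-K_S$, call the normal bundle $N$, and use additive notation for line bundles. Let $\cL$ be the bundle that couples to hypercharge $5/6$. The photon stays massless if $\cL$ is homologically trivial in $B_3$, and there are no bulk exotics if~\cite{BHV,DW2}
\be
\cL^2=-2,\qquad \cL\cdot c_1=0 .
\ee
The $10$ locus, which we take to be reduced, has class $\Sigma=c_1+N=c_1(B_3)|_S$~\cite{DW3}. Hence $\cL\cdot\Sigma=0$. On a smooth component the fields $Q,u^c,e^c$ take values in bundles of the form
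\be
A,\qquad A-\cL,\qquad A+\cL .\label{three}
\ee
The group $H^0$ counts these fields and $H^1$ counts their conjugates. We denote by $n_Q,n_u,n_e$ the numbers of pairs beyond the three families. We will see that the relevant combination is
\be
\delta=2n_Q-n_u-n_e .
\ee

Since $S$ is rational, a component $\Sigma_i$ has arithmetic genus
\be
g(\Sigma_i)=h^0(S,K_S+\Sigma_i)\le h^0(S,K_S+\Sigma)=h^0(S,N).\label{genus}
\ee
We call $S$ \emph{rigid} if $h^0(S,N)=0$. This holds whenever $S$ can be contracted in $B_3$ so as to decouple gravity, because $N$ is then negative on a family of curves covering $S$. By (\ref{genus}), all $10$ curves on a rigid surface are $\mathbb P^1$'s. We return to that case in section 3.1.

\subsection{Exotics on the $10$ curve}

Let $\Sigma$ be smooth and irreducible, of genus $g=1+\frac12N\cdot\Sigma$, on $S=dP_n$ with $2\le n\le6$. Suppose that $A$ is the restriction of a nef class on $S$, that is, one with non-negative degree on every curve. We use the same letter for this class and define
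\be
R=N-A .
\ee
Since $K_\Sigma=N|_\Sigma$, each bundle in (\ref{three}) has net chirality
\be
N_{\rm gen}=g-1-R\cdot\Sigma .\label{ngen}
\ee
We take $N_{\rm gen}>0$, so that $h^1$ counts the pairs.

We use the Kawamata--Viehweg theorem~\cite{Laz}: $H^1(S,D)=H^2(S,D)=0$ if $D+c_1$ is nef with positive square. The cone of curves of $S$ is generated by the $(-1)$-curves $E$. Both $\cL$ and $E-c_1/c_1^2$ lie in the negative definite space orthogonal to $c_1$. As $c_1^2=9-n\ge3$, the Schwarz inequality gives
\[
(\cL\cdot E)^2\le2\,(1+1/c_1^2)<4 .
\]
Thus $|\cL\cdot E|\le1$, and $c_1\pm\cL$ is nef, with square $c_1^2-2>0$. It follows that
\be
H^{1}=H^2=0\quad\mbox{for }D\mbox{ and }D\pm\cL,\quad\mbox{whenever $D$ is nef.}\label{van}
\ee

Let $A'$ be any of the classes (\ref{three}). The sequence $0\to A'-\Sigma\to A'\to A'|_\Sigma\to0$, together with (\ref{van}) and Serre duality, gives
\[
H^1(\Sigma,A')=H^2(S,A'-\Sigma)=H^0(S,N-A')^* .
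\]
The exotic spectrum is therefore the same for all smooth curves in the class $\Sigma$:
\be
n_Q=h^0(S,R),\qquad n_u=h^0(S,R+\cL),\qquad n_e=h^0(S,R-\cL).\label{spec}
\ee

We now bound $\delta$. If $R$ has no sections, then $\delta\le0$. Otherwise let $P$ be the moving part of $|R|$. Then $P$ is nef, $R-P$ is effective, and $h^0(R)=h^0(P)=\chi(P)$. By (\ref{van}) and Riemann--Roch,
\[
h^0(R\pm\cL)\ \ge\ h^0(P\pm\cL)=\chi(P)\pm P\cdot\cL+\tfrac12\cL^2=n_Q-1\pm P\cdot\cL .
\]
If $R$ itself is nef, then (\ref{van}) applies to $R$ and these relations are equalities with $P=R$. Adding the two signs, we obtain our first result.

\medskip\noindent
{\it For every nef class $A$ the spectrum (\ref{spec}) obeys $\delta\le2$. If $R=N-A$ is also nef, then}
\be
n_u=n_Q-1+R\cdot\cL,\qquad n_e=n_Q-1-R\cdot\cL,\qquad \delta=-\cL^2=2 .\label{univ}
\ee
Thus the condition $\cL^2=-2$, which removes the bulk exotics, also produces an excess of quark doublets on the matter curve.

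\subsection{Three-family models}

Let $H,E_1,\dots,E_n$ be the standard basis of ${\rm Pic}(dP_n)$, so that $c_1=3H-\sum E_i$, and take $\cL=E_1-E_2$. Table~\ref{models} lists three geometries. In each, $H_2(B_3,\mathbb Z)=\mathbb Z$ and the hyperplane class restricts to $c_1$ on $S$. So $\cL$ is trivial in $B_3$ and orthogonal to the K\"ahler form.

\begin{table}[!h]
\centering
\begin{tabular}{c|cccccc|c}
 &$B_3$&$S$&$N$&$\Sigma$&$g$&$R$&$(n_Q,n_u,n_e)$\\ \hline
I&cubic in $\mathbb P^4$&$dP_6$&$c_1$&$2c_1$&4&$0$&$(1,0,0)$\\
II&$V_5$&$dP_4$&$c_1$&$2c_1$&6&$E_2$&$(1,1,0)$\\
III&quadric in $\mathbb P^4$&$dP_5$&$2c_1$&$3c_1$&13&$H-E_1+E_2$&$(2,3,0)$
\end{tabular}
\caption{Three-family models. $V_5$ is the Fano threefold cut from $Gr(2,5)$ by three hyperplanes. $S$ is a hyperplane section in I and II and a quadric section in III.}
\label{models}
\end{table}

The entries are easily checked. Equation (\ref{ngen}) gives $N_{\rm gen}=3-0$, $5-2$ and $12-9$. The classes $A=N-R$ are
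\[
c_1,\qquad 3H-E_1-2E_2-E_3-E_4,\qquad 5H-E_1-3E_2-2(E_3+E_4+E_5).
\]
They are non-negative on all $(-1)$-curves, hence nef. The triples $(R,R+\cL,R-\cL)$ are
\[
(0,\ \cL,\ -\cL),\qquad(E_2,\ E_1,\ 2E_2-E_1),\qquad(H-E_1+E_2,\ H,\ H-2E_1+2E_2).
\]
The classes $\pm\cL$ have no sections because they are non-zero and orthogonal to $c_1$. The last class in the second and third triples has none because it is negative on the nef class $H-E_1$. In $H-E_1+E_2$ the curve $E_2$ is a fixed component, which leaves two sections. This gives the last column of the table.

Model III has exactly the spectrum postulated in~\cite{LT}. Model I has the smallest possible genus, since a $Q$ pair on a three-family curve requires $\deg(K_\Sigma-A)=g-4\ge0$.

We must still show that these bundles come from a consistent Higgs bundle. We recall the spectral cover description~\cite{DW3,Hayashi}. Let $\pi:\mathbb P({\cal O}\oplus K_S)\to S$, let $w$ be the fibre coordinate of $K_S^{-1}$, and let $\sigma=\{w=\infty\}$. The cover $C$ is
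\be
b_0+b_2w^2+b_3w^3+b_4w^4+b_5w^5=0,\qquad b_k\in H^0(S,\eta-kc_1),
\ee
with $\eta=\Sigma+5c_1$ and $C\cap\sigma=\Sigma=\{b_5=0\}$. A line bundle $\cN$ on $C$ defines $V=\pi_*\cN$, and the bundle of $Q$ on $\Sigma$ is $(\cN+\pi^*K_S)|_\Sigma$. With hypercharge flux, $V$ is formally an $SU(5)$ bundle times $\cL^{1/5}$. The fields $Q,u^c,e^c,d^c,\ell$ then couple to $V$, $V\otimes\cL^{-1}$, $V\otimes\cL$, $\Lambda^2V$ and $\Lambda^2V\otimes\cL^{-1}$. So we need a smooth irreducible $C$ and an integral $\cN$ with
\be
(\cN+\pi^*K_S)|_\Sigma=A|_\Sigma,\qquad c_1(V)=\cL .\label{need}
\ee

Following the Noether--Lefschetz method of~\cite{DW3}, we make $C$ contain extra curves. We choose them disjoint from $\Sigma$, so that they change $c_1(V)$ but not the $10$ spectrum. Let $\Gamma_0$ be a general curve in the class $H$ and put $\Gamma_i=E_i$. These curves are disjoint and form a basis of ${\rm Pic}(S)$. Let $f=0$ be the equation of their union $\Gamma$. Choose $q\in H^0(c_1)$ that vanishes identically on none of them, and define $C$ by
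\be
F=fh+\sum_{k=2}^5b_k\,(w^k-q^k)=0,\qquad h\in H^0(\eta-\Gamma).\label{cover}
\ee
This surface contains the curves $\alpha_i=\{w=q\}$ lying over $\Gamma_i$. They do not meet $\sigma$.

To check smoothness, write $\Sigma=mc_1$ with $m=2$ or $3$. The classes $\eta-kc_1$ are very ample. The class $\eta-\Gamma=(m+6)c_1-4H$ is nef, because $H\cdot E\le2$ for every $(-1)$-curve. It is therefore base point free, as is any nef class on a del Pezzo surface of degree at least two. As $h$ and the $b_k$ vary, the base locus of (\ref{cover}) is thus $\{f=0,\ w^2=q^2,\ w^3=q^3\}=\bigcup\alpha_i$. By Bertini's theorem, a general $C$ is smooth away from this locus. On the locus,
\[
dF=h\,df+\Big(\sum_kk\,b_kq^{k-1}\Big)\,d(w-q).
\]
The bracket has finitely many zeros on $\Gamma$, and a general $h$ vanishes at none of them. So $C$ is smooth. Its class $5(\sigma+c_1)+\Sigma$ is ample, so it is connected and hence irreducible. For general $b_k$ the curve $\Sigma$ is smooth and $C\to S$ is finite.

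Now take
\be
\cN=\sigma+\pi^*(A+2c_1)+\sum_im_i\alpha_i,\qquad m_i\in\mathbb Z .
\ee
Since $\sigma|_\sigma=-c_1$ and $\alpha_i\cap\Sigma=\emptyset$, the first condition in (\ref{need}) holds. The ramification class of $C\to S$ is $r=3\sigma+\pi^*(\eta-c_1)$, with $\pi_*r=8\Sigma+20c_1$. Therefore
\[
c_1(V)=\pi_*\cN-\tfrac12\pi_*r=5A-3\Sigma+\sum_im_i\Gamma_i .
\]
Because the $\Gamma_i$ form a basis, there are unique integers $m_i$ for which this equals $\cL$. This is our second result.

\medskip\noindent
{\it Each model of Table~\ref{models} is realized by a smooth irreducible $SU(5)$ spectral cover with integral flux, three families of $Q,u^c,e^c$, and no bulk exotics.}

\medskip
Anomaly cancellation fixes the net numbers of $d^c$ and $\ell$ to three. We do not compute the pairs on the $\bar5$ curve. As we see next, they do not enter the equation for $M_U$.

\section{Gauge coupling relations and the GUT scale}

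The flux corrections of~\cite{Blum} give, at the unification scale,
\be
\frac53\frac1{a_1}=\frac1{a_2}+\frac23\frac1{a_3},\qquad x=\frac1{a_2}-\frac1{a_3}.\label{SR}
\ee
For the untwisted flux $x\ge0$, that is $a_3\ge a_1\ge a_2$, and this condition was imposed in~\cite{LT}. Twisted fluxes allow either sign~\cite{MPW,HU}.

Let $M_G$ be the scale at which the MSSM couplings obey (\ref{SR}), and let $a_0$ and $x_0$ be the values of $a_3$ and $x$ there. The inputs $1/a_Y=98.33$, $1/a_2=29.57$ and $1/a_3=8.48$ at $M_Z$ give $M_G\simeq2\times10^{16}$ GeV, $1/a_0\simeq24.3$ and $x_0\simeq0.05$.

We give every pair its own mass below $M_U$ and define
\be
t=\ln\frac{M_U}{M_G},\qquad t_r=\sum_{{\rm pairs\ of\ type}\ r}\ln\frac{M_U}{m}\ \ge0 .
\ee
The MSSM beta functions are $(b_1,b_2,b_3)=(\frac{33}5,1,-3)$. A pair of type $Q,u,e,d,L$ adds, respectively,
\[
(\tfrac15,3,2),\quad(\tfrac85,0,1),\quad(\tfrac65,0,0),\quad(\tfrac25,0,1),\quad(\tfrac35,1,0).
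\]
The three one-loop equations are then equivalent to
\begin{align}
6t&=2t_Q-t_u-t_e,\label{r1}\\
y\equiv2\pi(x-x_0)&=-4t-t_Q+t_u+t_d-t_L,\label{r2}\\
\kappa\equiv\frac{2\pi}{a_0}-\frac{2\pi}{a_3(M_U)}&=-3t+2t_Q+t_u+t_d .\label{r3}
\end{align}
Sum rules of this type are standard for exact unification~\cite{MR}. Equation (\ref{r1}) shows that only the $10$ sector determines $M_U$.

\subsection{The case of a rigid GUT surface}

Here all the curves $\Sigma_i$ are $\mathbb P^1$'s, on which a line bundle has $H^0=0$ or $H^1=0$. The zero modes are thus fixed by the net chiralities. For $Q,u^c,e^c$ these are the integer vectors
\[
v=\mu,\qquad v=\mu-\nu,\qquad v=\mu+\nu,
\]
where $\nu_i=\cL\cdot\Sigma_i$, $\sum\mu_i=3$ and $\sum\nu_i=0$. The number of conjugate zero modes is $\sum_i\max(-v_i,0)$, a convex function of $v$. Hence $\delta\le0$, which already excludes every spectrum tabulated in~\cite{LT}.

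This does not settle the matter, because a hierarchy of singlet vevs might make the $Q$ pairs much lighter than the others. Several singlets were considered in~\cite{DMSS}, with each exotic mass estimated by one vev. We now allow arbitrary hierarchies, mixings and ranks.

Fix one species. On $\Sigma_i$ keep $k_i$ conjugate modes and $k_i+v_i$ modes, Kaluza-Klein (KK) levels included, with $k_i$ large. Any coupling is a sum of terms of rank one, so the mass matrix can be written
\be
{\cal M}=M_U\sum_c\lambda_c\,\epsilon^{p_c}\,\phi_c\,\chi_c^T,\qquad p_c\ge0,\quad\epsilon\to0 .\label{mass}
\ee
The term $c$ joins a mode $\phi_c$ on the curve $i(c)$ to a conjugate mode $\chi_c$ on the curve $j(c)$. We picture it as an arrow from $i(c)$ to $j(c)$. The KK masses are $k_i$ loops on $\Sigma_i$ with $p_c=0$.

We make two assumptions. First, the arrows between different curves and their exponents are the same for $Q,u^c,e^c$, as is appropriate for vevs of $SU(5)$ singlets. Second, the quantities $\lambda_c,\phi_c,\chi_c$ are generic and independent of $\epsilon$. They may differ between the species.

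If all $k=\sum k_i$ conjugate modes are massive, the product of the masses is the norm of $\wedge^k{\cal M}$. By the Cauchy--Binet formula,
\[
\wedge^k{\cal M}=M_U^k\sum_{|T|=k}\ \prod_{c\in T}\lambda_c\epsilon^{p_c}\ \Big(\bigwedge_{c\in T}\phi_c\Big)\otimes\Big(\bigwedge_{c\in T}\chi_c\Big).
\]
The term $T$ is non-zero precisely when, for each $i$, exactly $k_i$ of its arrows end on $\Sigma_i$ and at most $k_i+v_i$ start there. Different terms carry different monomials in the $\lambda_c$, so they do not cancel.

Let $z_c\in\{0,1\}$ record which arrows between different curves belong to $T$. The KK loops fill the remaining places at no cost in $\epsilon$. The product of the masses therefore scales as $\epsilon^{p(v)}$, where
\be
p(v)=\min\Big\{\sum_cp_cz_c\ :\ \sum_{i(c)=i}z_c-\sum_{j(c)=i}z_c\le v_i\ \mbox{ for all }i\Big\}.\label{flow}
\ee
Modes with masses of order $M_U$ contribute only a constant factor, so $t_r=p(v)\ln(1/\epsilon)+O(1)$. Such reductions of generic determinants to flow problems are familiar in combinatorial matrix theory~\cite{Murota}.

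Take optimal solutions of (\ref{flow}) for $\mu-\nu$ and for $\mu+\nu$. Their average satisfies the constraints for $\mu$, with $0\le z_c\le1$. The constraint matrix is the incidence matrix of a directed graph and so is totally unimodular. By the Hoffman--Kruskal theorem~\cite{Schrijver}, a bounded linear program with such a matrix and integer bounds has an integer optimum. Consequently
\be
\Delta=p(\mu-\nu)+p(\mu+\nu)-2p(\mu)\ \ge\ 0 .
\ee
Substituting in (\ref{r1}) gives our third result.

\medskip\noindent
{\it On a rigid GUT surface, for any mass matrices (\ref{mass}) that obey the two assumptions and lift all exotics,}
\be
\frac{M_U}{M_G}=O\big(\epsilon^{\Delta/6}\big),\qquad\Delta\ge0 .\label{nogo}
\ee
Light exotics can lower the scale, but no hierarchy of vevs raises it parametrically. The single-singlet result of~\cite{MSS,DMS} is a case with $\Delta=0$. To evade (\ref{nogo}) one needs non-generic coefficients, such as a cancellation in the $Q$ mass matrix.

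\subsection{The general case}

We turn to the curves of section 2.1 and first give the pairs a common mass $M_X$. One $SU(5)$-invariant deformation is enough to give them all masses of the same order. Twist the three bundles (\ref{three}) by a flat bundle in the direction $\xi\in H^1({\cal O}_\Sigma)=H^0(K_\Sigma)^*$. For a bundle $A'$ with $n'$ pairs, the first order mass matrix is $\xi(s_as'_b)$, where $s_a$ and $s'_b$ are bases of $H^0(A')$ and $H^0(K_\Sigma-A')$. If $\xi$ is a sum of evaluations at $n'$ general points, this matrix is a product of two evaluation matrices of rank $n'$, and it has rank $n'$. Maximal rank is an open condition, so a general $\xi$ lifts all three species at first order.

With a common mass, (\ref{r1}) reads $6t=\delta\ln(M_U/M_X)$. The combination $b_Y-b_2-\frac23b_3$ used in~\cite{LT} is $\beta_x=12-2\delta$. Since $\delta\le2$, there are only three possibilities.
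\begin{itemize}
\item For $\delta\le0$ the scale is not raised.
\item For $\delta=1$ we have $\beta_x=10$ and $M_U=M_G\,(M_G/M_X)^{1/5}$. This is the case in models II and III.
\item For $\delta=2$ we have $\beta_x=8$ and $M_U=M_G\,(M_G/M_X)^{1/2}$. This is the case whenever $R$ is nef, and in particular in model I.
\end{itemize}
The two values of $\beta_x$ tabulated in~\cite{LT} are therefore the only ones in this class of bundles that raise the scale.

Finally we let the masses be arbitrary. Equations (\ref{r1}) and (\ref{r2}) are equivalent to
\be
t_Q=3t+\tfrac12(t_u+t_e),\qquad t_u+2t_d=14t+2y+t_e+2t_L .\label{sol}
\ee
Any non-negative $t_r$ can be produced by a choice of masses, so these conditions are necessary and sufficient. Inserting them in (\ref{r3}), and eliminating either $t_u$ or $t_d$, we find
\begin{align}
\kappa&=31t+4y+3t_e+4t_L-3t_d\label{k1}\\
&=10t+y+\tfrac32(t_u+t_e)+t_L .\label{k2}
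\end{align}
For $x\ge0$ we have $y\ge-2\pi x_0$, and $a_3$ is the largest coupling, so perturbativity is an upper limit on $\kappa$. The last result follows.

\medskip\noindent
{\it For $x\ge0$ and any numbers and masses of pairs,}
\be
\ln\frac{M_U}{M_G}\le\frac{\kappa+2\pi x_0}{10},\qquad\mbox{\it and without light triplets}\qquad\ln\frac{M_U}{M_G}\le\frac{\kappa+8\pi x_0}{31}.\label{ceil}
\ee
{\it Equality holds exactly when $x=0$ and only $Q,d$ pairs, respectively only $Q,u$ pairs, lie below $M_U$. For $7t>2\pi x_0$, (\ref{sol}) requires at least one $Q$ pair and one $u$ or $d$ pair, and two such pairs suffice. If $x<0$ is allowed, a single $Q$ pair suffices.}

\medskip
The degenerate spectrum of~\cite{LT} has $t_Q=12t$ and $t_u=18t$, so $\kappa=39t$. At the same coupling, and still without light triplets, split masses increase $\ln(M_U/M_G)$ by the factor $39/31$. This cannot be improved (we neglect $x_0$ here). Table~\ref{num} evaluates (\ref{r1})--(\ref{r3}) for our models. In particular, model II reaches $2\times10^{17}$ GeV under the hypotheses of~\cite{LT} on $x$ and on the triplets, with two pairs in place of five. The price is an up-type singlet near 2 TeV.

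\begin{table}[!h]
\centering
\begin{tabular}{l|c|ccc|cc}
model&$M_U$&$m_Q$&$m_u$&$m_d$&$x$&$1/a_3(M_U)$\\ \hline
I&$2\times10^{17}$&$2\times10^{14}$&--&--&$-2.6$&23.2\\
I with a $d$ pair&$2\times10^{17}$&$2\times10^{14}$&--&$2\times10^{10}$&0&20.6\\
I with a $d$ pair&$2\times10^{18}$&$2\times10^{12}$&--&$2\times10^{4}$&0&17.0\\
II&$2\times10^{17}$&$2\times10^{7}$&$2\times10^{3}$&--&0&12.9\\
III&$2\times10^{17}$&$2\times10^{11}$&$2\times10^{11}$&--&0.73&10.0\\
III&$4\times10^{17}$&$6.3\times10^{9}$&$6.3\times10^{9}$&--&0.95&5.7\\
III&$8\times10^{17}$&$7.8\times10^{9}$&$2.7\times10^{10}$&--&0&6.1
\end{tabular}
\caption{One-loop solutions for $M_G=2\times10^{16}$ GeV, $1/a_0=24.3$ and $x_0=0$. Masses are in GeV. The light $\bar5$ sector is taken to be that of the MSSM, plus a $d$ pair where indicated. Such a pair must not have the baryon number violating couplings of the Higgs triplets.}
\label{num}
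\end{table}

We close with the corrections that we have left out. KK thresholds and the associated cutoff logarithms~\cite{DW2,CP} shift the three inverse couplings. Insofar as they do not depend on the exotic masses, they only redefine $M_G$, $a_0$ and $x_0$, and our exponents are unchanged. Two-loop running matters for the entries with large $a_3$. For model III with a common mass it was computed in~\cite{LT}.

\section{Conclusions}

We have related the possibility of raising the unification scale in F-$SU(5)$ to the normal bundle of the GUT surface. On a rigid surface, and hence whenever the surface can be contracted to decouple gravity, exotics with generic couplings cannot raise the scale parametrically. On a non-rigid surface, the hypercharge flux itself produces the required excess of quark doublets when $A$ and $N-A$ are nef, and then $M_U=M_G(M_G/M_X)^{1/2}$. We have derived the five-pair spectrum of~\cite{LT} from a three-family spectral cover, constructed the minimal spectra with two pairs and with one, and found the sharp one-loop bounds (\ref{ceil}).

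Our models are spectral covers over surfaces in compact bases, and are not complete compactifications. We have not extended their fluxes to the fourfold, checked the D3 tadpole, or computed the Higgs and other pairs on the $\bar5$ curve. As in~\cite{LT}, the exotic masses are inputs: we have not identified the moduli or couplings that generate them in these covers. The bound $\delta\le2$ covers nef bundles restricted from the surface, and special bundles on the curve remain to be classified.

\end{document}
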